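\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\slV}{\mathfrak{sl}(V)}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\rk}{rk}
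\renewcommand{\bar}{\overline}

\title{Brauer groups of cubic generalised Kummer surfaces at the prime 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A smooth plane cubic $C$ over a number field gives rise to a K3 surface $Y_C$, birational to a quotient of $C\times C$ by a group of order 3. Navone showed that the transcendental Brauer groups of $Y_C$ and $C\times C$ agree away from 3. We determine the 3-primary Brauer group of $Y_C$ for every $C$. Over $\Q$ it contains a transcendental class for exactly one cubic. We prove that $Y_C$ has no Brauer--Manin obstruction to the Hasse principle whenever $C$ is everywhere locally soluble, and we list the diagonal cubics over $\Q$ for which an obstruction occurs. These curves have Galois cubic points everywhere locally, but not globally.
\end{abstract}

\section{Introduction}

A smooth projective variety $Z$ over a number field $k$ may have points in all completions of $k$ and none in $k$. Many such failures of the Hasse principle are detected by the Brauer--Manin set $Z(\A_k)^{\br}$, which lies between $Z(k)$ and the set of adelic points; see \cite[Ch.~13]{CTS}. For K3 surfaces, Skorobogatov's conjecture \cite{Sk} predicts that all failures are detected in this way. To apply it one has to know $\br(Z)$ modulo the image $\br_0(Z)$ of $\br(k)$. Writing $\br_1(Z)$ for the kernel of $\br(Z)\to\br(\bar Z)$, this means knowing the algebraic part $\br_1(Z)/\br_0(Z)$, the transcendental part
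\[\br_t(Z)=\br(Z)/\br_1(Z)\subset\br(\bar Z),\]
and the extension between them.

Let $C\subset\mathbb P^2_k$ be a smooth cubic. The surface $C\times C$ parametrises ordered triples of collinear points of $C$, and its quotient by cyclic permutations has a K3 surface $Y_C$ as minimal resolution. A rational point of $Y_C$ yields a \emph{Galois cubic point} of $C$, that is, a point over a cyclic cubic extension of $k$. Van Luijk \cite{vL} proved that $\br_1(Y_C)=\br_0(Y_C)$ when $C$ is $ax^3+by^3+cz^3=0$ and $abc$ is not a cube. Following the treatment of Kummer surfaces in \cite{SZ12}, Navone \cite[Thm~1.1]{Na} constructed for every $C$ an embedding
\begin{equation}\label{emb}
\pi^*:\br_t(Y_C)\hookrightarrow\br_t(C\times C)
\end{equation}
and proved that it is bijective on elements of order prime to 3. For Van Luijk's curves over $\Q$, he then computed $\br(Y_C)$ and showed that it gives no obstruction. The prime 3, which is left open by this comparison, is the important one: by a theorem of Zhu \cite{Zh}, an obstruction to the Hasse principle on $Y_C$ can only come from the 3-primary part.

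Our first result describes the image of \eqref{emb}. Let $E$ be the Jacobian of $C$, let $V=E[3]$, and let $\g$ be the module of trace zero endomorphisms of the Tate module $T_3E$. The 3-primary part of $\br_t(C\times C)$ is the torsion subgroup of $\h^1(k,\g)$ (Proposition \ref{brS}). Reduction modulo 3, extended by zero on the other primary parts, is a homomorphism
\[\partial:\br_t(C\times C)\longrightarrow\h^1(k,\slV)\qquad\text{with kernel }3\br_t(C\times C).\]
The flexes of $C$ form a $V$-torsor $\Pi$, of class $\xi\in\h^1(k,V)$. For a Galois-equivariant linear form $\lambda:V\to\Z/3\Z$, define $s_\lambda:V\to\slV$ by $s_\lambda(u)(w)=\lambda(w)u+\lambda(u)w$. As $\lambda$ varies, the classes $s_\lambda(\xi)$ form a subgroup $\Xi\subset\h^1(k,\slV)$.

\begin{theorem}[Theorem \ref{main}, Corollary \ref{cor}]\label{A}
For every smooth plane cubic $C$ over a number field, the image of \eqref{emb} is
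\[\{\phi\in\br_t(C\times C):\partial\phi\in\Xi\}.\]
It contains $3\br_t(C\times C)$ with index dividing $9$. The index is $1$ if $C$ has a rational flex or if $E$ has no subgroup isomorphic to $\mu_3$.
\end{theorem}

In particular the cokernel of \eqref{emb} is killed by 3. It is non-zero for every $C$ once $k$ is large enough. Theorem \ref{main} also gives the 3-primary algebraic Brauer group, the extension, and the image of the $3^r$-torsion of $\br(Y_C)$ for each $r$.

The term $\Xi$ cannot be omitted: $\br_t(Y_C)$ depends on $C$ and not only on $E$. This is visible over $\Q$, where we obtain a full classification. For a positive cube-free integer $m$, put
\[C_m:\ x^3+my^3+m^2z^3=0.\]
We write $\simeq$ for projective equivalence over the ground field, and we call $V$ \emph{split} if it is the direct sum of two Galois-stable lines.

\begin{theorem}[Theorem \ref{overQ}]\label{B}
For every smooth plane cubic $C$ over $\Q$, the $3$-primary part of $\br(Y_C)/\br_0(Y_C)$ is
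\[\begin{cases}
\Z/9\Z&\text{if }C\simeq C_3;\\
\Z/3\Z&\text{if $V$ is split, $C$ has no rational flex and }C\not\simeq C_3;\\
0&\text{otherwise.}
\end{cases}\]
It contains a transcendental class if and only if $C\simeq C_3$.
\end{theorem}

Corollary \ref{diag} deduces the whole Brauer group for all diagonal cubics over $\Q$. Turning to rational points, we remove from \cite[Thm~1.3]{Na} the assumptions that $C$ is diagonal and that $k=\Q$.

\begin{theorem}[Theorem \ref{noobs}]\label{Cthm}
Let $C$ be an everywhere locally soluble smooth plane cubic over a number field $k$. Then $Y_C(\A_k)^{\br}\neq\emptyset$. Hence Skorobogatov's conjecture implies that $C$ has a Galois cubic point.
\end{theorem}

Local solubility of $Y_C$ alone is not enough. The next result shows that the absence of an obstruction in \cite[Thm~1.2]{Na} does not persist when $abc$ is a cube, and it finds all the exceptions.

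\begin{theorem}[Theorem \ref{obs}]\label{D}
Let $C$ be a smooth diagonal cubic over $\Q$. The surface $Y_C$ has adelic points but empty Brauer--Manin set if and only if $C\simeq C_m$, where every prime factor of $m$ is $1$ modulo $3$ and $m\not\equiv1\pmod 9$. In this case $C$ has no Galois cubic point.
\end{theorem}

The smallest example is $x^3+7y^3+49z^3=0$. Cubics with no abelian points for a local reason appear in \cite{Cl}, and obstructions of order 3 on other K3 surfaces were found in \cite{CN,BVA}. We do not prove the existence of Galois cubic points in Theorem \ref{Cthm} without Skorobogatov's conjecture. All our other results are unconditional.

\subsection*{Outline of the paper}
Section 2 contains lemmas on Galois cohomology and on functions on the flexes. In Section 3 we determine the integral 3-adic cohomology of $Y_C$ as a Galois module and deduce Theorem \ref{A}. Section 4 treats $k=\Q$, and Section 5 proves Theorems \ref{Cthm} and \ref{D}.

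\subsection*{Notation}
\begin{itemize}
\item $\Gamma$ is the absolute Galois group of $k$, and $\omega\in\bar k$ is a fixed primitive cube root of unity. The sign $\epsilon(\gamma)$ is defined by $\gamma(\omega)=\omega^{\epsilon(\gamma)}$.
\item $G_n$ and $G\{3\}$ are the $n$-torsion and the 3-primary torsion of an abelian group $G$.
\item $S=C\times C$ and $Y=Y_C$. For a surface $Z$ we put $M_Z=\h^2(\bar Z,\Z_3(1))$.
\end{itemize}

\section{Preliminaries}

\subsection{Brauer groups and 3-adic cohomology}

For a free $\Z_3$-module $M$ of finite rank with a continuous action of $\Gamma$, consider the finite group
\[\tau(M)=\h^1(k,M)_{\rm tors}=(M\otimes\Q_3/\Z_3)^\Gamma/(M^\Gamma\otimes\Q_3/\Z_3).\]
Multiplication by 3 on $M$ gives exact sequences
\begin{equation}\label{mod3}
M^\Gamma\to(M/3)^\Gamma\to\tau(M)_3\to0,\qquad 0\to\tau(M)/3\to\h^1(k,M/3).
\end{equation}
If $\Gamma$ permutes a basis of $M$ up to sign, then $\tau(M)=0$. Indeed, each orbit contributes either $0$ or $\Q_3/\Z_3$ to $(M\otimes\Q_3/\Z_3)^\Gamma$, and in the second case the contribution comes from $M^\Gamma$.

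The following argument is standard; see \cite{GS} for a related description of Brauer groups by lattices.

\begin{lemma}\label{brtau}
Let $Z$ be $S$ or $Y$. The map from $\br(Z)\{3\}$ to
\[\br(\bar Z)\{3\}=(M_Z\otimes\Q_3/\Z_3)/(\NS(\bar Z)\otimes\Q_3/\Z_3)\]
factors through a natural surjection $\br(Z)\{3\}\to\tau(M_Z)$. For $Z=Y$ the kernel of this surjection is $\br_0(Y)\{3\}$.
\end{lemma}

\begin{proof}
Let $A$ be the Picard variety of $Z$. We have $\h^3(k,\mu_{3^\infty})=0$, and
\[\h^2(k,\h^1(\bar Z,\mu_{3^\infty}))=\h^2(k,A)\{3\}=0\]
by \cite[Thm~I.6.26(c)]{Mi}. The Hochschild--Serre spectral sequence shows that $\h^2(Z,\mu_{3^\infty})$ surjects onto $(M_Z\otimes\Q_3/\Z_3)^\Gamma$. For $Z=Y$ we have $A=0$, so the kernel is the image of $\h^2(k,\mu_{3^\infty})$.

By the Kummer sequence, $\br(Z)\{3\}$ is the quotient of $\h^2(Z,\mu_{3^\infty})$ by $\Pic(Z)\otimes\Q_3/\Z_3$. This subgroup maps onto $M_Z^\Gamma\otimes\Q_3/\Z_3$ by the Tate conjecture for divisors, which holds for $S$ by Faltings' theorem and hence for the surface $Y$ that $S$ dominates.
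\end{proof}

\subsection{Functions on the flexes}

Let $\cF$ be the $\Gamma$-module of all maps $\Pi\to\mu_3$. We write it additively, identifying $\mu_3$ with $\F_3$ by means of $\omega$. Choose an origin in $\Pi$ and coordinates on $V$ in which the Weil pairing is $e((x,y),(x',y'))=xy'-yx'$. An element $\gamma\in\Gamma$ acts on $\Pi$ by an affine map of determinant $\epsilon(\gamma)$, and $\gamma^{-1}f=\epsilon(\gamma)\,f\circ\gamma$.

The monomials $x^iy^j$ with $0\le i,j\le2$ form a basis of $\cF$. Those of degree at most $d$ span a subspace $\cF_d$ which does not depend on the coordinates. The dimensions of $\cF_0,\dots,\cF_4$ are $1,3,6,8,9$. Sending $\phi$ to the quadratic form $w\mapsto e(w,\phi w)$ gives an identification of $\Gamma$-modules
\[\slV=\cF_2/\cF_1\ \subset\ W:=\cF/\cF_1.\]
A polynomial of degree at most 3 sums to zero over $\F_3^2$. Hence $\cF_d^\perp=\cF_{3-d}$ for the perfect pairing $\sum_{P\in\Pi}f(P)f'(P)$.

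\begin{lemma}\label{uniserial}
The $\cF_d$ are the only non-zero subspaces of $\cF$ stable under $V\rtimes\mathrm{SL}(V)$.
\end{lemma}

\begin{proof}
The graded pieces are $\F_3$, $V^\vee$, $\mathrm{Sym}^2V^\vee$, $V$, $\F_3$. Each is absolutely irreducible under $\mathrm{SL}(V)$. If $f$ has degree $d\ge1$, then $f(x+1,y)-f(x,y)$ or $f(x,y+1)-f(x,y)$ has degree exactly $d-1$. So a stable subspace containing $f$ has elements of each degree up to $d$, and by irreducibility it contains $\cF_d$.
\end{proof}

\begin{lemma}\label{Wlemma}
\textup{(i)} The kernel of $\h^1(k,\slV)\to\h^1(k,W)$ is $\Xi$.

\textup{(ii)} The group $W^\Gamma$ is generated by $\slV^\Gamma$ and the image of $\cF^\Gamma$.
\end{lemma}

\begin{proof}
The kernel in (i) is the image of $(\cF/\cF_2)^\Gamma$ under the connecting map. So for both parts we consider a function $f$ that is invariant modulo $\cF_2$, and we may modify it by invariant functions.

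Suppose that $\Sigma=\sum_Pf(P)$ is non-zero. Then $\Sigma$ and the unique flex $P_0$ with $\sum_Pf(P)(P-P_0)=0$ depend only on $f$ modulo $\cF_2$, so both are fixed by $\Gamma$. We subtract the invariant function equal to $\Sigma$ at $P_0$ and to $0$ elsewhere. Thus we may assume $f\in\cF_3$, and there is nothing to prove if $f\in\cF_2$.

A substitution $(x,y)\mapsto(px+qy,p'x+q'y)$ of determinant $d$ sends $xy^2$ to $d(q'xy^2-p'x^2y)$ modulo $\cF_2$. Hence every non-zero class in $\cF_3/\cF_2$ is that of $-xy^2$ in suitable coordinates, and it is invariant exactly when the linear form $\lambda=y$ on $V$ is invariant. Every non-zero invariant $\lambda$ arises in this way. In such coordinates each $\gamma\in\Gamma$ acts on $\Pi$ as
\[(x,y)\mapsto(dx+ty+s,\ y+r),\qquad d=\epsilon(\gamma).\]
For $f_a=ax^2-xy^2$ with $a\in\F_3$, expanding and using $y^3=y$ gives
\begin{equation}\label{expand}
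f_a\circ\gamma-df_a\equiv a(1-d)x^2+d(r-at)xy+(at^2+rt-s)y^2\pmod{\cF_1}.
\end{equation}

Take $a=0$ and put $u=\gamma^{-1}(0,0)=(d(rt-s),-r)$. Then \eqref{expand} says that $\gamma^{-1}f_0-f_0$ is congruent to the quadratic form $w\mapsto-\lambda(w)e(w,u)$, which corresponds to $-s_\lambda(u)$. As $\gamma\mapsto\gamma(0,0)$ is a cocycle for $\xi$, the connecting map sends the class of $f_0$ to $-s_\lambda(\xi)$. This proves (i).

For (ii), let $f$ be invariant modulo $\cF_1$. Translation by $(u_1,u_2)$ changes $f$ by $u_2xy-u_1y^2$ modulo $\cF_1$, so after moving the origin we have $f\equiv f_a$ modulo $\cF_1$. The right-hand side of \eqref{expand} then vanishes for all $\gamma$. If $a=0$, this gives $r=s=0$, and $x(1-y^2)$ is invariant. If $a\ne0$, it gives $d=1$, $r=at$ and $s=-at^2$, and $a(x+ay^2)^2$ is invariant. In each case the invariant function is congruent to $f$ modulo $\cF_2$, as required.
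\end{proof}

\section{The Brauer group of $Y_C$}

\subsection{The surfaces}

We recall the geometry from \cite[\S2]{vL} and \cite[\S\S3.1--3.2]{Na}. Viewing $S$ as the surface of collinear triples, let $\rho$ be the cyclic permutation and $\sigma$ the exchange of the first two points. The quotient $X=S/\rho$ is a double cover of the dual plane. Its covering involution is induced by $\sigma$ and lifts to an involution $\iota$ of $Y$. Let $h$ be the pull-back to $Y$ of the class of a line, so that $h^2=2$.

The singularities of $X$ are of type $A_2$ and are the images of the points $(P,P)$ with $P\in\Pi$. Above each of them lie two $(-2)$-curves $\Theta_{P,\omega}$ and $\Theta_{P,\omega^2}$, meeting once. They correspond to the eigenlines of $\rho$ in the tangent space at $(P,P)$, and we label them by the eigenvalues. Thus
\[\gamma\Theta_{P,\zeta}=\Theta_{\gamma P,\gamma\zeta}\quad(\gamma\in\Gamma),\qquad\iota\Theta_{P,\zeta}=\Theta_{P,\zeta^{-1}}.\]

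Blowing up the fixed locus of $\rho$ twice gives $q:S'\to S$ such that the rational map $\pi:S\dashrightarrow Y$ becomes a morphism $p:S'\to Y$. This defines $\pi^*:\br(Y)\to\br(S')=\br(S)$. The corresponding map $\br(\bar Y)\to\br(\bar S)$ is an isomorphism \cite[Prop.~3.7]{Na}. On 3-primary parts it is induced by the first of the two maps
\[\pi^*=q_*p^*:M_Y\to M_S^{\rho},\qquad\pi_*=p_*q^*:M_S\to M_Y.\]
These maps are $\Gamma$-equivariant, are adjoint to each other, and intertwine $\iota$ with $\sigma$. Moreover $\pi^*\Theta_{P,\zeta}=0$, and $\pi^*\pi_*=3$ on $M_S^\rho$; see \cite[proof of Prop.~3.9]{vL}.

\subsection{Transcendental Brauer group of $S$}

The K\"unneth formula gives $M_S=\Z_3^2\oplus\End(T_3E)$. The fibres of the three projections $S\to C$ span the sublattice $D=\Z_3^2\oplus\Z_3\cdot\mathrm{id}$, and we obtain an orthogonal decomposition into unimodular lattices
\[M_S=D\oplus\g.\]
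The group $\Gamma$ acts trivially on $D$, while $\langle\rho,\sigma\rangle$ acts on $D$ by permuting the three fibres. On $\g$ the involution $\sigma$ takes an endomorphism to its adjoint, so it acts as $-1$. Since $\sigma\rho\sigma=\rho^{-1}$, it follows that $\rho$ acts trivially on $\g$. Therefore $\g$ is exactly the part of $M_S$ where $\rho=1$ and $\sigma=-1$.

\begin{proposition}\label{brS}
The group $B:=\br_t(S)\{3\}$ is canonically isomorphic to $\tau(\g)$.
\end{proposition}

\begin{proof}
By Lemma \ref{brtau}, $B$ is the image of $\tau(M_S)=\tau(\g)$ in $\br(\bar S)$. The kernel of this map is the image of $\tau(\mathfrak e)$, where $\mathfrak e=\g\cap(\End(\bar E)\otimes\Z_3)$. The lattice $\mathfrak e$ has rank at most 1 and $\Gamma$ acts on it by signs, so $\tau(\mathfrak e)=0$.
\end{proof}

By \eqref{mod3}, the map $\partial$ of the introduction has kernel $3\br_t(S)$. There is also a surjection
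\[\slV^\Gamma\to B_3,\qquad\phi\mapsto[\phi],\]
whose kernel is the image of $\g^\Gamma$. We let $B_\Pi\subset B_3$ be the image of $\cF_2^\Gamma\to\slV^\Gamma\to B_3$. It records the leading terms of the Galois-invariant quadratic functions on the flexes.

\subsection{The cohomology of $Y$ as a Galois module}

Write $M_Y=M^+\oplus M^-$ for the decomposition into eigenspaces of $\iota$. Both summands are unimodular. Let $\cL$ be the module of maps $\Pi\to\Z_3$ with the action $(\gamma f)(P)=\epsilon(\gamma)f(\gamma^{-1}P)$. Then $\cL/3=\cF$ and $\tau(\cL)=0$. For $x\in M^-$ define $f_x\in\cL$ by $f_x(P)=x\cdot\Theta_{P,\omega}$. This gives a $\Gamma$-equivariant map
\[j:M^-\to\cL\oplus\g,\qquad j(x)=(f_x,\pi^*x).\]
The appearance of affine functions in the lattice of exceptional curves is due to Bertin \cite{Be}; see also \cite[Lemma~3.6]{vL}. What we need in addition is the way this lattice is glued to $\g$.

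\begin{proposition}\label{lattice}
We have $\tau(M^+)=0$, and the endomorphism $3-\pi_*\pi^*$ of $M^-$ factors equivariantly through $\cL$. For a suitable choice of sign there is an exact sequence of $\Gamma$-modules
\begin{equation}\label{key}
0\to M^-\xrightarrow{\ j\ }\cL\oplus\g\to W\to0,
\end{equation}
where the last map sends $(f,\phi)$ to $(f\bmod3)\pm(\phi\bmod3)$.
\end{proposition}

\begin{proof}
The class $h$ and the nine classes $\Theta_{P,\omega}+\Theta_{P,\omega^2}$ are pairwise orthogonal, of square $\pm2$. They span a unimodular sublattice of $M^+$ of rank 10. The classes $\delta_P=\Theta_{P,\omega}-\Theta_{P,\omega^2}$ have square $-6$, and $\pi_*\phi\cdot\pi_*\phi'=3\,\phi\cdot\phi'$ on $\g$. So $M^-$ contains the orthogonal sum
\[M_0=\bigoplus_{P\in\Pi}\Z_3\delta_P\ \oplus\ \pi_*\g,\]
which has rank 12 and discriminant $3^{12}$ up to a unit. As $M_Y$ has rank 22, the ten classes above are a basis of $M^+$, whence $\tau(M^+)=0$. It also follows that $[M^-:M_0]=3^6$.

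Let $\mathbf 1_P$ be the characteristic function of $P$. We have $j(\delta_P)=(-3\cdot\mathbf 1_P,0)$ and $j(\pi_*\phi)=(0,3\phi)$. Therefore the identity
\begin{equation}\label{three}
3x=\pi_*\pi^*x-\sum_Pf_x(P)\delta_P
\end{equation}
holds on $M_0$, and hence on $M^-$. This gives the factorisation through $\cL$ and the injectivity of $j$.

Since $j(M_0)=3\cL\oplus3\g$, the image of $j$ is the preimage of a subspace $\cU\subset\cF\oplus\slV$ of dimension 6. If $j(x)=(f,\phi)$ and $j(x')=(f',\phi')$, then \eqref{three} gives
\[3\,x\cdot x'=\phi\cdot\phi'-2\sum_Pf(P)f'(P).\]
So $\cU$ is totally isotropic for the form $\phi\cdot\phi'+\sum_Pf(P)f'(P)$ over $\F_3$.

To identify $\cU$, embed $\bar k$ in $\mathbb C$. The surfaces $S$, $S'$ and $Y$ vary in smooth proper families over the space of smooth complex plane cubics, and $j$ extends to a morphism of local systems. The monodromy group of the nine flexes is $V\rtimes\mathrm{SL}(V)$ \cite{Ha}, and it acts on $\slV$ by conjugation through its linear part. Thus $\cU$ is stable under this group.

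The subspace $\cU\cap\cF$ has dimension at least $6-3$, and at most 4 because it is isotropic. By Lemma \ref{uniserial} it is $\cF_1$. Hence $\cU$ surjects onto $\slV$, and its projection to $\cF$ lies in $\cF_1^\perp=\cF_2$. So $\cU/\cF_1$ is the graph of an $\mathrm{SL}(V)$-equivariant map $\slV\to\cF_2/\cF_1=\slV$. This map is non-zero, since the form on $\g/3$ is non-degenerate. By Schur's lemma it is $\pm1$, which proves \eqref{key}.
\end{proof}

\subsection{The 3-primary Brauer group}

By Lemma \ref{brtau} and Proposition \ref{lattice}, $(\br(Y)/\br_0(Y))\{3\}=\tau(M^-)$. The involution $\iota$ acts on this group as $-1$ and on $\br_0(Y)$ trivially, so
\begin{equation}\label{split}
\br(Y)\{3\}=\br_0(Y)\{3\}\oplus\cB^-,\qquad\cB^-:=\{\beta\in\br(Y)\{3\}:\iota^*\beta=-\beta\}\cong\tau(M^-).
\end{equation}
Applying $\tau$ to $\pi^*$ and $\pi_*$ gives maps $\pi^*:\cB^-\to B$ and $\pi_*:B\to\cB^-$.

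\begin{theorem}\label{main}
Let $C$ be a smooth plane cubic over a number field.
\begin{enumerate}
\item[\textup{(i)}] The image of $\br_t(Y)$ in $\br_t(S)$ is $\partial^{-1}(\Xi)$.
\item[\textup{(ii)}] The kernel of $\pi_*:B\to\cB^-$ is $B_\Pi$, and $\pi_*$ induces an isomorphism
\[B_3/B_\Pi\cong(\br_1(Y)/\br_0(Y))\{3\}.\]
Moreover $3\beta=\pi_*\pi^*\beta$ for all $\beta\in\cB^-$.
\item[\textup{(iii)}] For $n=3^r$ with $r\ge1$, the map $\pi^*$ induces an isomorphism
\[\br(Y)_n/\br_1(Y)_n\cong\{\phi\in B:\ \partial\phi\in\Xi,\ 3^{r-1}\phi\in B_\Pi\}.\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take the cohomology of \eqref{key}. Since $W^\Gamma$ is finite and $\tau(\cL)=0$, passing to torsion subgroups gives an exact sequence
\[\cL^\Gamma\oplus\g^\Gamma\to W^\Gamma\xrightarrow{\ \nu\ }\cB^-\xrightarrow{\ \pi^*\ }B\to\h^1(k,W).\]
Up to sign, the last map is $\partial$ followed by $\h^1(k,\slV)\to\h^1(k,W)$. Lemma \ref{Wlemma}(i) now gives the 3-primary part of (i). The other primary parts are given by \cite[Thm~1.1]{Na}.

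Because $\br(\bar Y)\to\br(\bar S)$ is injective, the algebraic classes in $\cB^-$ form the kernel of $\pi^*$, which is the image of $\nu$. By \eqref{mod3} the map $\cL^\Gamma\to\cF^\Gamma$ is surjective. So by Lemma \ref{Wlemma}(ii) the image of $\nu$ is $\nu(\slV^\Gamma)$.

Let $\phi\in\slV^\Gamma$ and lift it to $\tilde\phi\in\g$. The class $[\phi]$ is represented by the cocycle $z_\gamma=(\gamma\tilde\phi-\tilde\phi)/3$, and $j(\pi_*z_\gamma)=(0,\gamma\tilde\phi-\tilde\phi)$. Hence $\nu(\phi)=\pm\pi_*[\phi]$, and the algebraic classes form the group $\pi_*(B_3)$. By exactness, $\nu(\phi)=0$ if and only if $\phi$ lies in the sum of the images of $\cF_2^\Gamma$ and $\g^\Gamma$, that is, if and only if $[\phi]\in B_\Pi$. The kernel of $\pi_*$ is contained in $B_3$ because $\pi^*\pi_*=3$, so it equals $B_\Pi$. Finally, $3-\pi_*\pi^*$ vanishes on $\cB^-$ because it factors through $\tau(\cL)$. This proves (ii).

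For $\beta\in\cB^-$ we have $3^r\beta=\pi_*(3^{r-1}\pi^*\beta)$. Thus (iii) follows from (i), (ii) and \eqref{split}.
\end{proof}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[\textup{(i)}] The image of \eqref{emb} contains $3\br_t(S)$ with index dividing $9$. The index is $1$ if $C$ has a rational flex or if $\mu_3$ does not embed in $E$.
\item[\textup{(ii)}] If all the flexes of $C$ are rational, the cokernel of \eqref{emb} is $(\Z/3\Z)^{4-\rk\End(E)}$.
\item[\textup{(iii)}] If $k(V)/k$ is not abelian, or if $C$ is $ax^3+by^3+cz^3=0$ with $abc\notin k^{\times3}$, then $\br(Y)/\br_0(Y)$ has order prime to $3$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The index divides the order of $\Xi$. This group vanishes if $\xi=0$, and it is a quotient of $\Hom_\Gamma(V,\Z/3\Z)\cong\Hom_\Gamma(\mu_3,V)$.

(ii) The cokernel is $B/3B$. It has the same order as $B_3$, which is the quotient of $\slV$ by $\g^\Gamma/3$. By Faltings' theorem $\g^\Gamma$ has rank $\rk\End(E)-1$.

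(iii) By Theorem \ref{main} it suffices to show that $B_3=0$. A non-zero element of $\slV$ is not a scalar, so its centraliser is commutative. Hence $\slV^\Gamma=0$ in the first case. In the second case $E$ is $y^2=x^3-432(abc)^2$, and it has 3-torsion points with $x^3=1728(abc)^2$. So some $\gamma\in\Gamma$ fixing $\omega$ acts on $V$ with order 3. Its centraliser in $\slV$ is a line, spanned by the endomorphism $\sqrt{-3}$. If this line is fixed pointwise by $\Gamma$, then $\omega\in k$ and $\sqrt{-3}\in\g^\Gamma$. Thus $\g^\Gamma$ surjects onto $\slV^\Gamma$.
\end{proof}

\section{Cubic curves over $\Q$}

In this section $k=\Q$. We use two facts about isogenies \cite{Ke}: no elliptic curve over $\Q$ has a rational cyclic isogeny of degree 81, and $X_0(27)$ has exactly one non-cuspidal rational point. We also use that a plane cubic is determined up to projective equivalence by $E$ and $\xi$, since it is the twist by $\xi$ of $E$ with the divisor class $3(O)$ \cite[\S1]{CFOSS}.

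Let $E_0$ be the Fermat cubic $C_1$ with origin $(1:-1:0)$. It has good reduction away from 3, and $E_0(\Q)\cong\Z/3\Z$. The maps $(x:y:z)\mapsto(x:\zeta y:\zeta^2z)$ with $\zeta\in\mu_3$ are the translations by $E_0[\sqrt{-3}]$. Hence
\[E_0[3]=E_0[\sqrt{-3}]\oplus E_0(\Q)\cong\mu_3\oplus\Z/3\Z.\]
The isomorphism $C_m\to C_1$ given by $(x:m^{1/3}y:m^{2/3}z)$ shows that $C_m$ has Jacobian $E_0$, and that its class $\xi$ is $\pm(m,0)$. Here we identify $\h^1(\Q,\mu_3)$ with $\Q^\times/\Q^{\times3}$. Note that $C_9\simeq C_3$.

\begin{theorem}\label{overQ}
Let $C$ be a smooth plane cubic over $\Q$. If $V$ is not split, then $B=0$ and $\cB^-=0$. If $V$ is split, then $B\cong\Z/3\Z$ and
\[\cB^-\cong\begin{cases}
0&\text{if $C$ has a rational flex};\\
\Z/9\Z&\text{if }C\simeq C_3;\\
\Z/3\Z&\text{otherwise.}\end{cases}\]
The group $\br_t(Y)\{3\}$ is $\Z/3\Z$ if $C\simeq C_3$, and is zero otherwise.
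\end{theorem}

\begin{proof}
Complex conjugation acts on $T_3E$ by an element $c\in\g$ with eigenvalues $1$ and $-1$. Let $e_1,e_2$ be an eigenbasis, and let $V_1,V_2\subset V$ be the corresponding lines. No other line can be $\Gamma$-stable. The elements of $\g\otimes\Q_3/\Z_3$ fixed by complex conjugation are the multiples of $c$, and $3^{-r}c$ is $\Gamma$-invariant exactly when $\Gamma$ acts diagonally on $E[3^r]$. In that case a curve isogenous to $E$ has a rational cyclic isogeny of degree $9^r$, so $r\le1$. If $V$ is not split, we get $B=0$, and then $\cB^-=0$ by Theorem \ref{main}. From now on $V$ is split, so that $B$ has order 3 and is generated by $[c]$.

The quadratic form attached to $c$ is non-degenerate. A function in $\cF_2$ with this leading term is therefore even about a unique flex, and this flex is rational if the function is invariant. Conversely, the form centred at a rational flex is an invariant function. So $B_\Pi=B$ if $C$ has a rational flex, and $B_\Pi=0$ otherwise. By Theorem \ref{main}(ii), the algebraic part of $\cB^-$ has order 1 or 3 accordingly.

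It remains to decide when the non-zero class $\partial[c]$ lies in $\Xi$. This requires a non-zero invariant form $\lambda$, which is then unique up to sign. Arrange the basis so that $\lambda(e_1)=0$ and $\lambda(e_2)=1$. Then $V_1\cong\mu_3$ and $V_2\cong\Z/3\Z$. Decompose
\[\slV=\Hom(V_2,V_1)\oplus\F_3c\oplus\Hom(V_1,V_2),\qquad\xi=(\xi_1,\xi_2).\]
Since $s_\lambda(e_1)=\begin{psmallmatrix}0&1\\0&0\end{psmallmatrix}$ and $s_\lambda(e_2)=\begin{psmallmatrix}1&0\\0&-1\end{psmallmatrix}$, we have $s_\lambda(\xi)=(\xi_1,\pm\xi_2,0)$. If $\gamma$ acts on $T_3E$ by $\begin{psmallmatrix}a&3b\\3b'&a'\end{psmallmatrix}$, then
\[\tfrac13(\gamma c\gamma^{-1}-c)\equiv\pm\begin{pmatrix}0&b/a'\\-b'/a&0\end{pmatrix}\pmod3.\]
So $\partial[c]$ has the form $(\kappa,0,\kappa')$, and
\begin{equation}\label{crit}
\partial[c]\in\Xi\iff\kappa'=0,\quad\xi_2=0,\quad\xi_1=\pm\kappa.
\end{equation}

The subgroup of $E[9]$ generated by $e_1+3te_2$ is $\Gamma$-stable if and only if $b'/a\equiv t(1-a'/a)\pmod 3$ for all $\gamma$. Hence $\kappa'=0$ if and only if $V_1$ lies in a $\Gamma$-stable cyclic subgroup $G$ of order 9. Given such a $G$, the composite $E/V_2\to E\to E/G$ is a cyclic isogeny of degree 27. The only automorphisms of an elliptic curve preserving a cyclic subgroup of order 27 are $\pm1$, so this isogeny is unique up to quadratic twist. The condition $V_2\cong\Z/3\Z$ fixes the twist. Thus at most one curve $E$ can occur.

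The curve $E_0$ does occur. Indeed, the preimage of $E_0(\Q)$ under $\sqrt{-3}$ is $\Gamma$-stable, has order 9, contains $V_1$, and is different from $E_0[3]$. For $E_0$ the class $\kappa\in\Q^\times/\Q^{\times3}$ is non-trivial, because $\partial[c]\neq0$, and it is unramified away from 3. So it is the class of 3 or 9. By \eqref{crit}, we have $\partial[c]\in\Xi$ if and only if $C\simeq C_3$.

Finally, let $C=C_3$ and choose $\beta\in\cB^-$ with $\pi^*\beta=[c]$. This curve has no rational flex, so $\cB^-$ has order 9 and $3\beta=\pi_*[c]\ne0$. Hence $\cB^-$ is cyclic.
\end{proof}

A diagonal cubic $ax^3+by^3+cz^3=0$ with $abc$ a cube is equivalent to $C_m$, where $m$ represents $b/a$ modulo cubes. The following corollary completes the computation in \cite[Thm~1.2]{Na}.

\begin{corollary}\label{diag}
For every smooth cubic $C:ax^3+by^3+cz^3=0$ over $\Q$,
\[\frac{\br(Y_C)}{\br_0(Y_C)}\cong\begin{cases}
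\Z/2\Z&\text{if $4abc$ is a cube};\\
\Z/9\Z&\text{if }C\simeq C_3;\\
\Z/3\Z&\text{if $C\simeq C_m$ with }m\notin\{1,3,9\};\\
0&\text{otherwise.}\end{cases}\]
\end{corollary}

\begin{proof}
The 3-primary part is given by Corollary \ref{cor}(iii), Theorem \ref{overQ} and \eqref{crit}. Away from 3, the groups $\br_t(Y)$ and $\br_t(E\times E)$ agree, by \cite[Thm~1.1]{Na} and \cite[3.3]{VAV}. By \cite[Example~3]{Ne}, for $E:y^2=x^3+d$ the prime-to-3 part of the latter is $\Z/2\Z$ if $d$ is a cube and is zero otherwise. Here $d=-432(abc)^2$, which is a cube exactly when $4abc$ is.

Since $p_*p^*=3$, the module $\NS(\bar Y)[1/3]$ is a direct summand of $\NS(\bar{S'})[1/3]$. The module $\NS(\bar{S'})$ is the sum of $\Z^2$, of $\End(\bar E)=\Z\omega\oplus\Z\omega^2$ and of the exceptional classes, so it is a permutation module. Hence $\br_1(Y)/\br_0(Y)=\h^1(\Q,\NS(\bar Y))$ is a 3-group.
\end{proof}

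\section{On the Hasse principle}

\subsection{Locally soluble cubics}

Let $k$ again be any number field and let $H$ be a line section of $C$. Let $\cB'$ be the group of $\beta\in\br(Y)$ of order prime to 3 such that $\pi^*\beta$ vanishes on the zero-cycle $H\times H$ of $S$. This cycle has degree 9, so by \eqref{split}
\[\br(Y)=\br_0(Y)\oplus\cB^-\oplus\cB'.\]
The group $\cB'$ is finite by \cite{SZ08}. Call a point $y\in Y(k_v)$ \emph{neutral} if all classes in $\cB^-\oplus\cB'$ vanish at $y$. An adelic point with neutral components lies in the Brauer--Manin set.

For a diagonal cubic $ax^3+by^3+cz^3=0$, rescaling $u$ in \cite[Example~2.13]{vL} gives the following equation for $X$ in $\mathbb P(1,1,1,3)$:
\begin{equation}\label{eqX}
-3u^2=X_1^2+X_2^2+X_3^2-2X_1X_2-2X_2X_3-2X_3X_1,
\end{equation}
where $(X_1,X_2,X_3)=(r^3/a,\,s^3/b,\,t^3/c)$.

\begin{proposition}\label{neutral}
The set $Y(k_v)$ contains a neutral point in each of the following cases:
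\begin{enumerate}
\item[\textup{(a)}] $C(k_v)\ne\emptyset$;
\item[\textup{(b)}] $Y(k_v)\ne\emptyset$ and $\cB^-=0$;
\item[\textup{(c)}] $C$ is diagonal and $k_v$ contains $\sqrt{-3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We deal with $\cB'$ by a multiplication map, as in \cite{CV,SZ17,Zh}; case (b) is essentially contained in \cite{Zh}. Choose a positive integer $n=3l+1$ that kills $\cB'$, and define a finite morphism $\theta:C\to C$ by $\theta(P)\sim nP-lH$. It fixes the flexes and preserves collinearity, so it induces a finite endomorphism of $X$, again called $\theta$. For points $P,Q$ of $C$ over any extension of $k$, the point $(\theta P,\theta Q)$ is rationally equivalent to $(nP-lH)\times(nQ-lH)$. Hence
\[(\pi^*\beta)(\theta P,\theta Q)=l^2(\pi^*\beta)(H\times H)=0\qquad(\beta\in\cB').\]
Every $x\in X(k_v)$ lifts to $S$ over an extension of degree 1 or 3. So $\cB'$ vanishes at $\theta(x)$ whenever this point lies in the smooth locus of $X$, which we view as an open subset of $Y$. If $Y(k_v)$ is non-empty, it is Zariski dense, and such an $x$ exists. This proves (b).

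In case (a) the set $C(k_v)$ is infinite, so we can choose $P\in C(k_v)$ such that $\theta P$ is not a flex. The group $\cB'$ vanishes at $y=\pi(\theta P,\theta P)$. This point is fixed by $\iota$, so $\beta(y)=-\beta(y)$ for $\beta\in\cB^-$. As $\beta$ has odd order, $\beta(y)=0$.

In case (c) put $u'=\sqrt{-3}\,u$ in \eqref{eqX}, and let $y$ be the point $s=t=0$, $u'=X_1$. It corresponds to a triple of flexes, so $\theta(y)=y$ and $\cB'$ vanishes at $y$. The three curves
\[\{t=0,\ u'=X_1-X_2\},\qquad\{r=0,\ u'=X_3-X_2\},\qquad\{s=0,\ u'=X_3-X_1\}\]
are isomorphic to $\mathbb P^1_{k_v}$. They form a chain from $y$ to $\iota y$ whose junctions are smooth $k_v$-points of $X$. A Brauer class is constant on each of their strict transforms. Hence $\beta(y)=\beta(\iota y)=-\beta(y)$ for $\beta\in\cB^-$, and again $\beta(y)=0$.
\end{proof}

\begin{theorem}\label{noobs}
Let $C$ be a smooth plane cubic over a number field $k$. Suppose that $C$ is everywhere locally soluble, or that $Y$ is everywhere locally soluble and $C$ is as in Corollary \ref{cor}\textup{(iii)}. Then $Y(\A_k)^{\br}\ne\emptyset$, and Skorobogatov's conjecture implies that $C$ has a Galois cubic point.
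\end{theorem}

\begin{proof}
Proposition \ref{neutral}(a) or (b) gives a neutral point at every place. For the last assertion, \cite[Lemma~2.7]{vL} states that $Y(k)\ne\emptyset$ if and only if $C$ has three collinear points defined over a cyclic cubic extension and permuted by its Galois group.
\end{proof}

\subsection{Diagonal cubics with an obstruction}

We write $(\cdot\,,\cdot)_\omega$ for the class of a cubic symbol algebra.

\begin{lemma}\label{tame}
Let $F$ be a field containing $\omega$, complete for a discrete valuation $v$ with residue characteristic different from $3$. Let $m\in F^\times$ and $\alpha,\alpha'\in F$ satisfy
\[\alpha\alpha'\in mF^{\times3},\qquad(1-\alpha)(1-\alpha')\in m^2F^{\times3}.\]
Then $(\alpha,m)_\omega$ is unramified.
\end{lemma}

\begin{proof}
Write $F^\times/F^{\times3}$ additively. We may assume that the class $\mu$ of $m$ is non-zero. The classes of the pairs $(\alpha,1-\alpha)$ and $(\alpha',1-\alpha')$ add up to $(\mu,-\mu)$. By Hensel's lemma, a pair that does not consist of two units has a class of one of the shapes $(z,0)$, $(0,z)$, $(z,z)$.

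Suppose that neither pair consists of units. Their shapes differ, since $(\mu,-\mu)$ has none of the three shapes. Solving the two linear equations shows that the class of $\alpha$ is a multiple of $\mu$. Hence $(\alpha,m)_\omega=0$.

Suppose that one pair consists of units. The valuations of the other pair are congruent to $(v(m),-v(m))$ modulo 3, and they too have one of the three shapes. So $v(m)$ and $v(\alpha)$ are divisible by 3, and the tame symbol is trivial.
\end{proof}

\begin{theorem}\label{obs}
Let $m$ be a positive cube-free integer and let $C=C_m$ over $\Q$.
\begin{enumerate}
\item[\textup{(i)}] $Y(\A_\Q)\ne\emptyset$ if and only if every prime factor of $m$ is $1$ modulo $3$.
\item[\textup{(ii)}] If $Y(\A_\Q)\ne\emptyset$, then $Y(\A_\Q)^{\br}=\emptyset$ if and only if $m\not\equiv1\pmod9$.
\item[\textup{(iii)}] If $Y(\A_\Q)\ne\emptyset$ and $m\not\equiv1\pmod 9$, then $C$ has no Galois cubic point.
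\end{enumerate}
\end{theorem}

Theorem \ref{D} follows, because by Theorem \ref{noobs} there is no obstruction when $abc$ is not a cube.

\begin{proof}
Let $K=\Q(\omega)$, with norm $\N$ and trace $\Tr$. In \eqref{eqX} take $r=1$ and put $\alpha=\frac12(1+X_3-X_2+u\sqrt{-3})$. The open set $U\subset X$ where $rst\ne0$ is then given by
\begin{equation}\label{eqU}
\N(\alpha)=m(t/m)^3,\qquad\N(1-\alpha)=m^2(s/m)^3,\qquad st\ne0.
\end{equation}
It is smooth, so $U(\Q_p)$ is a dense subset of $Y(\Q_p)$. We shall use that a unit of $\Z_3$ is a cube if and only if it is $\pm1$ modulo 9.

(i) Let $p\mid m$ with $p\not\equiv1\pmod3$. Then $K\otimes\Q_p$ is a field, and \eqref{eqU} would force $1$, $\alpha$ and $1-\alpha$ to have three different valuations. This is impossible, so $Y(\Q_p)=\emptyset$.

Now suppose that every prime factor of $m$ is 1 modulo 3. The curve $C$ has real points, and it has $\Q_p$-points for $p\nmid3m$ by good reduction. So Proposition \ref{neutral}(a),(c) gives a neutral point at every place other than 3. At 3, take $\alpha=-\omega m^2$. Then $\N(\alpha)=m^4$ and $\N(1-\alpha)=m^2+(m^2-1)^2\equiv m^2\pmod9$, so \eqref{eqU} is soluble in $\Q_3$.

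(ii) If $m\equiv1\pmod9$, then $m$ is a cube in $\Q_3$ and $C(\Q_3)\ne\emptyset$. There is then a neutral point at 3 as well, and hence no obstruction.

Suppose that $m\not\equiv1\pmod9$, so that $m$ is not a cube in $\Q_3$. Apply Lemma \ref{tame} to the completions of $K(Y)$ at prime divisors, with $\alpha'$ the conjugate of $\alpha$. By purity, $(\alpha,m)_\omega$ belongs to $\br(Y_K)$. Let $\mathcal A\in\br(Y)$ be its corestriction. The same lemma, applied to the completions of $K$, shows that $\mathcal A$ vanishes on $U(\Q_p)$ for $p\ne3$. It vanishes at real points because $3\mathcal A=0$. As evaluation is locally constant, it suffices to show that $\mathcal A$ is non-zero at every point of $U(\Q_3)$.

Let $\alpha\in\Q_3(\omega)$ come from such a point, and let $v$ be the normalised valuation of $\Q_3(\omega)$. By \eqref{eqU}, $v(\alpha)$ and $v(1-\alpha)$ are divisible by 3, and none of $\N(1-\alpha)$, $\N(\alpha)$, $\N(1-\alpha^{-1})$ is a cube. On the other hand, $\N(1-z)\equiv1\pmod9$ whenever $v(z)\ge3$. It follows that $\alpha$ and $1-\alpha$ are units. The residue field is $\F_3$, so
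\[\alpha=-\omega^i(1+3z)\qquad\text{with }i\in\{0,1,2\},\ z\in\Z_3[\omega].\]
If $i=0$, then
\[\N(\alpha)\N(1-\alpha)\equiv(1+3\Tr z)(4+6\Tr z)\equiv4\pmod9,\]
whereas this product is a cube by \eqref{eqU}. So $i\ne0$. The cubic Hilbert symbol of $\Q_3(\omega)$ is trivial on pairs of units congruent to $\pm1$ modulo 3, and it is non-trivial on $(\omega,m)$ because $m\not\equiv\pm1\pmod9$ \cite[Exercises~2.13--2.14]{CF}. Hence $(\alpha,m)_\omega=i\,(\omega,m)_\omega\ne0$. Corestriction preserves local invariants, so $\mathcal A$ is non-zero at our point.

(iii) Suppose that $C$ has a point over a cyclic cubic field. Let $D$ be the sum of its three Galois conjugates, and let $R\in E_0(\Q)$ be the class of $D-H$. If $R=0$, the conjugates are collinear and $Y(\Q)\ne\emptyset$, contradicting (ii). So $R$ has order 3. Let $\eta\in\h^1(\Q,V)$ be its Kummer class, and let $\chi$ be the image of $\eta$ in $\h^1(\Q,V/\mu_3)=\Hom(\Gamma,\Z/3\Z)$.

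The character $\chi$ is unramified away from 3. If it were trivial, $R$ would lift to a rational point under the isogeny $E_0/\mu_3\to E_0$, whose kernel is $\Z/3\Z$. Then $E_0/\mu_3$ would have a rational subgroup of order 9, which is impossible for a curve with good reduction at 2. So $\chi$ cuts out the real subfield of $\Q(\mu_9)$.

Choose a prime $p\mid m$ with $p\not\equiv1\pmod9$. As $p\equiv1\pmod3$, it is inert in this field. Since $m$ is cube-free, the class $\xi\cup\eta=\pm(\chi,m)$ is non-zero in $\br(\Q_p)$. This class is the Tate pairing of the torsor $C$ with $R$. By Lichtenbaum \cite{Li}, that pairing vanishes when $R$ is the class of a $\Q_p$-rational divisor on $C$. Since $D-H$ is such a divisor, we have a contradiction.
\end{proof}

\begin{remark}
In the situation of (iii), part (i) and the Grunwald--Wang theorem give cyclic cubic fields over which $C_m$ is everywhere locally soluble. So the absence of Galois cubic points has no local explanation. The first value $m>1$ with non-empty Brauer--Manin set is $m=19$. There $\alpha=(27+21\sqrt{-3})/16$ satisfies $\N(\alpha)=19\,(3/4)^3$ and $\N(1-\alpha)=19^2(1/4)^3$, so $Y(\Q)\neq\emptyset$, as Skorobogatov's conjecture predicts.
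\end{remark}

\begin{thebibliography}{CFOSS}
\bibitem[Be]{Be} J. Bertin, \emph{R\'eseaux de Kummer et surfaces K3}, Invent. Math. 93 (1988).
\bibitem[BVA]{BVA} J. Berg and A. V\'arilly-Alvarado, \emph{Odd order obstructions to the Hasse principle on general K3 surfaces}, Math. Comp. 89 (2020).
\bibitem[CF]{CF} J. W. S. Cassels and A. Fr\"ohlich (eds.), \emph{Algebraic Number Theory}, Academic Press, 1967.
\bibitem[CFOSS]{CFOSS} J. Cremona, T. Fisher, C. O'Neil, D. Simon and M. Stoll, \emph{Explicit $n$-descent on elliptic curves, I. Algebra}, J. reine angew. Math. 615 (2008).
\bibitem[Cl]{Cl} P. L. Clark, \emph{Abelian points on algebraic varieties}, preprint, 2006.
\bibitem[CN]{CN} P. Corn and M. Nakahara, \emph{Brauer--Manin obstructions on degree 2 K3 surfaces}, Res. Number Theory 4 (2018).
\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{The Brauer--Grothendieck Group}, Springer, 2021.
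\bibitem[CV]{CV} B. Creutz and B. Viray, \emph{Degree and the Brauer--Manin obstruction}, with an appendix by A. N. Skorobogatov, Algebra Number Theory 12 (2018).
\bibitem[GS]{GS} D. Gvirtz and A. N. Skorobogatov, \emph{Cohomology and the Brauer groups of diagonal surfaces}, Duke Math. J. 171 (2022).
\bibitem[Ha]{Ha} J. Harris, \emph{Galois groups of enumerative problems}, Duke Math. J. 46 (1979).
\bibitem[Ke]{Ke} M. A. Kenku, \emph{On the number of $\Q$-isomorphism classes of elliptic curves in each $\Q$-isogeny class}, J. Number Theory 15 (1982).
\bibitem[Li]{Li} S. Lichtenbaum, \emph{Duality theorems for curves over $p$-adic fields}, Invent. Math. 7 (1969).
\bibitem[Mi]{Mi} J. S. Milne, \emph{Arithmetic Duality Theorems}, second edition, 2006.
\bibitem[Na]{Na} G. Navone, \emph{Transcendental Brauer groups of cubic generalised Kummer surfaces}, arXiv:2506.16372.
\bibitem[Ne]{Ne} R. Newton, \emph{Transcendental Brauer groups of products of CM elliptic curves}, J. Lond. Math. Soc. 93 (2016), and corrigendum.
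\bibitem[Sk]{Sk} A. N. Skorobogatov, \emph{Diagonal quartic surfaces}, Oberwolfach Report 33/2009.
\bibitem[SZ08]{SZ08} A. N. Skorobogatov and Yu. G. Zarhin, \emph{A finiteness theorem for the Brauer group of abelian varieties and K3 surfaces}, J. Algebraic Geom. 17 (2008).
\bibitem[SZ12]{SZ12} A. N. Skorobogatov and Yu. G. Zarhin, \emph{The Brauer group of Kummer surfaces and torsion of elliptic curves}, J. reine angew. Math. 666 (2012).
\bibitem[SZ17]{SZ17} A. N. Skorobogatov and Yu. G. Zarhin, \emph{Kummer varieties and their Brauer groups}, Pure Appl. Math. Q. 13 (2017).
\bibitem[VAV]{VAV} A. V\'arilly-Alvarado and B. Viray, \emph{Abelian $n$-division fields of elliptic curves and Brauer groups of product Kummer and abelian surfaces}, Forum Math. Sigma 5 (2017).
\bibitem[vL]{vL} R. van Luijk, \emph{Cubic points on cubic curves and the Brauer--Manin obstruction on K3 surfaces}, Acta Arith. 146 (2011); numbering as in arXiv:0708.2752.
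\bibitem[Zh]{Zh} E. Zhu, \emph{Brauer--Manin obstruction on generalized Kummer varieties}, arXiv:2510.16328.
\end{thebibliography}

\end{document}
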